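\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[lined,boxed]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Staircase Water-Filling \\ under Energy Harvesting Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a transmitter that runs on harvested energy, has unlimited storage, and knows all channel gains and energy arrivals over a finite horizon. Ho and Zhang proved that its throughput is maximized by water-filling with water levels that form a rising staircase, and gave a search algorithm that locates the steps. We derive both results from one observation: the slot with the lowest water surface can draw energy from every other slot up to the next time the battery runs empty. The proof uses no Lagrange multipliers, duality or derivatives, and does not assume that conventional water-filling is optimal. It covers silent slots and zero energy arrivals, and also shows that the optimum is unique and that the staircase conditions are sufficient.
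\end{abstract}

\section{Introduction}

A transmitter with a fixed energy budget maximizes its throughput over a fading channel by water-filling to a single level. A transmitter that harvests its energy may be unable to do so, because energy can be saved for later but cannot be borrowed from the future. For this setting, with unlimited storage and full side information (SI), Ho and Zhang \cite{HZ} showed that the single level is replaced by a non-decreasing sequence of levels, which rises only when the battery is empty \cite[Theorem~3]{HZ}. They also showed that the steps are found by repeatedly taking the longest interval on which conventional water-filling is feasible \cite[Theorem~4]{HZ}.

One line of proofs rests on the Karush-Kuhn-Tucker (KKT) conditions. In \cite{HZ}, the levels are built from optimal Lagrange multipliers, whose existence comes from convex duality. The algorithm is then justified by splitting the problem into intervals and eliminating candidate endpoints. In \cite{Ozel,WAW}, multipliers are used to treat finite batteries. In \cite{PS,DSP}, general separable objectives are handled by constructing the multipliers and verifying the KKT conditions.

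A second line, which is the closest to ours, moves energy between two slots. In \cite{YU}, transfers between neighboring intervals give the staircase for a channel without fading. In \cite{BU}, reallocation between consecutive slots is used to argue that the levels are monotone under fading. In \cite{Xing}, transfers replace the KKT conditions under a sum constraint, and ascending constraints are then treated recursively. More generally, a base of a polymatroid is optimal for a separable concave objective if and only if no feasible pairwise transfer improves it \cite{Groenevelt}, \cite[Sec.~8]{Fujishige}; this criterion is applied to ascending constraints in \cite{AS}.

In this work, we give a shorter, self-contained proof of the two theorems of \cite{HZ}. The transfer argument is not ours. Nor is the device of pairing an element with its smallest tight constraint, which is the dependence set of polymatroid theory \cite{Fujishige}. Our contribution is to show that it suffices to examine transfers into \emph{one} slot, the one with the lowest water surface. This yields a whole step of the staircase at once. The levels are then monotone because they are minima over shrinking sets, and the battery is empty after each step by definition. The same slot forces the algorithm to agree with the optimum, so we need neither multipliers nor the harder, sufficiency half of the transfer criterion.

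Section~\ref{sec:model} sets up the problem. Section~\ref{sec:full} contains all the proofs, Section~\ref{sec:num} works through an example, and Section~\ref{sec:con} closes with a summary.

\section{System Model}\label{sec:model}

We use the model of \cite[Sec.~V]{HZ}. There are $K$ slots, and the transmitter spends energy $T_k\geq 0$ in slot $k$.

\subsubsection{Mutual Information}
Slot $k$ has a known signal-to-noise ratio (SNR) $\gamma_k>0$ and delivers $\log_2(1+\gamma_kT_k)$ bits per symbol.\footnote{Positivity is implicit in \cite{HZ}, where the solution involves $1/\gamma_k$. A slot with zero SNR carries no data and can be deleted, with its energy credited to the next slot, if there is one.} We define the \emph{height} of the water surface in slot $k$ as
\[
h_k\triangleq T_k+1/\gamma_k .
\]
Since $1+\gamma_kT_k=\gamma_kh_k$, maximizing the throughput is the same as maximizing the product $h_1\cdots h_K$.

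\subsubsection{Battery Dynamics}
Let $H_0\geq0$ be the initial charge and $H_k\geq 0$ the energy harvested in slot $k$, which is usable from slot $k+1$. All of these are known in advance, and storage is unlimited. The energy supplied to the first $k$ slots, and the \emph{residual} that they leave unspent, are
\[
E_k\triangleq\sum_{i=0}^{k-1}H_i,\qquad R_k\triangleq E_k-\sum_{i=1}^kT_i,
\]
with $E_0=R_0=0$. The battery is \emph{empty} after slot $k$ if $R_k=0$.

\subsubsection{Problem Statement}
The energy allocation problem is
\begin{equation}\label{eqn:prob}
\max\ \sum_{k=1}^K\log_2(1+\gamma_kT_k)\quad\text{subject to}\quad T_k\geq0,\ R_k\geq0,\quad k=1,\cdots,K.
\end{equation}
The feasible set is non-empty and compact, so an optimum exists. Every optimum has $R_K=0$, since otherwise $T_K$ could be increased.

\section{Full Side Information: Infinite Battery}\label{sec:full}

We write $[x]^+=\max(x,0)$, and $(s,u]$ for the slots $s+1,\cdots,u$.

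\subsection{Water-Filling on an Interval}

To \emph{water-fill} $(s,u]$ is to spend the energy supplied to these slots at a common water level (WL) $\mu\geq0$:
\begin{equation}\label{eqn:wf}
W_k=[\mu-1/\gamma_k]^+\ \text{ for } k\in(s,u],\qquad \sum_{k=s+1}^uW_k=E_u-E_s .
\end{equation}
Each $W_k$ is continuous and non-decreasing in $\mu$, and their sum ranges over $[0,\infty)$. Hence a suitable $\mu$ exists, and all suitable $\mu$ give the same allocation $W$. We use \eqref{eqn:wf} only as a definition. Note that for any allocation $T\geq 0$ with heights $h_k$,
\begin{equation}\label{eqn:below}
\mu\leq h_k\quad\Longrightarrow\quad[\mu-1/\gamma_k]^+\leq T_k .
\end{equation}

\subsection{Staircase Water-Filling}

\subsubsection{Structural Properties}
The following lemma is the only place where two throughputs are compared.

\begin{lemma}\label{lem:low}
Let $T$ be optimal and $0\leq s<K$. Let $j$ be a slot of least height in $(s,K]$, let $\lambda=h_j$, and let $t$ be the first slot with $t\geq j$ and $R_t=0$. Then
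\begin{equation}\label{eqn:step}
T_k=[\lambda-1/\gamma_k]^+\quad\text{for all }k\in(s,t].
\end{equation}
\end{lemma}
\begin{IEEEproof}
The slot $t$ exists because $R_K=0$. Since $h_k\geq\lambda$, \eqref{eqn:step} can fail only at a slot $k$ with $h_k>\lambda$ and $T_k>0$. Move a small energy $\epsilon>0$ from such a slot to slot $j$. This is feasible: if $k<j$, no residual decreases, and if $k>j$, only $R_j,\cdots,R_{k-1}$ decrease, and these are positive by the choice of $t$. But $(h_k-\epsilon)(\lambda+\epsilon)>h_k\lambda$ for $\epsilon<h_k-\lambda$, which contradicts optimality.
\end{IEEEproof}

Given WLs $\nu_1,\cdots,\nu_K$, we follow \cite{HZ} and call $t$ a \emph{transition slot} (TS) if $t=K$ or $\nu_t\neq\nu_{t+1}$.

\begin{theorem}[{\cite[Theorem~3]{HZ}}]\label{thm:stair}
Every optimal allocation has the form
\begin{equation}\label{eqn:stair}
T_k=[\nu_k-1/\gamma_k]^+,\qquad k=1,\cdots,K,
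\end{equation}
for non-negative WLs with the following properties:
\begin{enumerate}
\item[$\mathsf{P}1$:] $\nu_1\leq\cdots\leq\nu_K$.
\item[$\mathsf{P}2$:] $R_t=0$ for every TS $t$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:low} with $s=0$, set $\nu_k=\lambda$ on $(s,t]$, and repeat with $t$ in place of $s$ until $t=K$. This gives \eqref{eqn:stair}. Each new $\lambda$ is a minimum over fewer slots, which gives $\mathsf{P}1$. Every TS is one of the endpoints $t$, which gives $\mathsf{P}2$.
\end{IEEEproof}

\subsubsection{Efficient Implementation}
We call $(s,u]$ \emph{admissible} if its water-filling allocation \eqref{eqn:wf} uses no energy before it arrives, i.e.,
\begin{equation}\label{eqn:adm}
\sum_{i=s+1}^kW_i\leq E_k-E_s\quad\text{for all }k\in(s,u].
\end{equation}
Algorithm~\ref{alg:search} below is the search of \cite[Algorithm~2]{HZ}, with exact water-filling. It is well defined and terminates, because a single slot is always admissible.

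\begin{algorithm}
$s:=0$, $\mathcal{S}:=\emptyset$\;
\While{$s<K$}{
find the largest $u\leq K$ such that $(s,u]$ is admissible\;
water-fill $(s,u]$\;
add $u$ to $\mathcal{S}$ and set $s:=u$\;
}
\caption{Longest-interval search of Ho and Zhang.}\label{alg:search}
\end{algorithm}

\begin{theorem}[{cf.\ \cite[Theorem~4]{HZ}}]\label{thm:alg}
Algorithm~\ref{alg:search} produces the unique optimal allocation for \eqref{eqn:prob}. The WLs of its successive intervals increase strictly, so $\mathcal{S}$ is exactly their set of TSs.
\end{theorem}
\begin{IEEEproof}
Let $T$ be any optimum. Suppose that the algorithm has reproduced $T$ up to slot $s<K$ and that $R_s=0$, as is the case for $s=0$. Take $j,\lambda,t$ from Lemma~\ref{lem:low}. Since $T$ is feasible and $R_s=R_t=0$, \eqref{eqn:step} shows that $(s,t]$ is admissible. So the algorithm selects some $u\geq t$; let $W$ and $\mu$ be its allocation and WL on $(s,u]$.

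If $\mu>\lambda$, then $W\geq T$ on $(s,t]$ and $W_j>T_j$, so $W$ violates \eqref{eqn:adm} at slot $t$. Hence $\mu\leq\lambda$, and \eqref{eqn:below} gives $W\leq T$ on $(s,u]$. But $W$ spends $E_u-E_s$, which is the most that $T$ can spend there. Thus $W=T$ on $(s,u]$ and $R_u=0$. By induction the output equals $T$, and so the optimum is unique.

Finally, suppose that the next interval $(u,u']$ has a WL $\mu'\leq\mu$. For $k\in(u,u']$ we have $\mu\leq\lambda\leq h_k$, and so
\[
T_k=[\mu'-1/\gamma_k]^+\leq[\mu-1/\gamma_k]^+\leq T_k .
\]
Then $T$ water-fills all of $(s,u']$ at WL $\mu$. This interval is therefore admissible, contrary to the choice of $u$.
\end{IEEEproof}

In particular, $\mathcal{S}$ gives the best partition of the slots into admissible intervals, which is how the result is phrased in \cite{HZ}. Indeed, every such partition yields a feasible allocation, and $\mathcal{S}$ yields the optimal one. The converse of Theorem~\ref{thm:stair} follows as well.

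\begin{corollary}\label{cor:conv}
A feasible allocation that satisfies \eqref{eqn:stair}, $\mathsf{P}1$ and $\mathsf{P}2$ is optimal.
\end{corollary}
\begin{IEEEproof}
By $\mathsf{P}2$ we have $R_K=0$, so for any $s$ we can define $j,\lambda,t$ as in Lemma~\ref{lem:low}. Also by $\mathsf{P}2$, none of $j,\cdots,t-1$ is a TS. Hence $\nu_k\leq\nu_t=\nu_j\leq\lambda\leq h_k$ for $k\in(s,t]$, and \eqref{eqn:step} follows from \eqref{eqn:stair} and \eqref{eqn:below}. The proof of Theorem~\ref{thm:alg} used only feasibility and the conclusion of Lemma~\ref{lem:low}. So the allocation equals the output of Algorithm~\ref{alg:search}, which is optimal.
\end{IEEEproof}

\begin{remark}
If every $T_k$ is positive, then $\nu_k=h_k$, and the WLs and TSs are unique. With silent slots they need not be. For $K=2$, $(1/\gamma_1,1/\gamma_2)=(1,3)$ and $(H_0,H_1)=(1,0)$, the optimum $T=(1,0)$ is described both by $\nu=(2,2)$ and by $\nu=(2,3)$. An optimal set of TSs is therefore understood as the set belonging to some valid choice of WLs.
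\end{remark}

\section{Numerical Example}\label{sec:num}

Let $K=5$, with inverse SNRs $(1,4,2,1,3)$ and $(H_0,\cdots,H_4)=(3,0,0,5,1)$. Water-filling either $(0,5]$ or $(0,4]$ gives WL $4$ and spends $5>E_3=3$ in the first three slots. Algorithm~\ref{alg:search} thus selects $(0,3]$ at WL $3$, followed by $(3,5]$ at WL $5$. The optimum is
\[
T=(2,0,1,4,2),\qquad h=(3,4,3,5,5),\qquad (R_1,\cdots,R_5)=(1,1,0,1,0).
\]
Lemma~\ref{lem:low} recovers the same two steps, with $(j,\lambda,t)=(1,3,3)$ and then $(4,5,5)$.

The example also shows why we do not compare neighboring slots, as one can without fading. The allocation $(3,0,0,4,2)$ is feasible and suboptimal, yet no feasible transfer between neighbors improves it, because the silent slot $2$ separates slots $1$ and $3$. Its heights are $(4,4,2,5,5)$, so the lowest slot is $j=3$, and the improving transfer from slot $1$ is the one found in the proof of Lemma~\ref{lem:low}.

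\section{Conclusion}\label{sec:con}

We revisited throughput maximization for an energy harvesting transmitter with full SI and unlimited storage. One transfer of energy into the slot of least height identifies a step of the optimal staircase. Repeating it proves the structure theorem of Ho and Zhang, and comparing against that step proves that their algorithm returns the unique optimum.

\end{document}
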